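# Current status data on a grid: a short proof of the boundary phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Banerjee and Kosorok (2012) showed that the nonparametric maximum likelihood estimator for current status data on a grid of spacing $cn^{-\gamma}$ has three limit laws. The limit is Gaussian for $\gamma<1/3$, of Chernoff type for $\gamma>1/3$, and the slope of the convex minorant of a Gaussian random walk with parabolic drift for $\gamma=1/3$. We give a short proof of all three results, including finite-dimensional convergence, under weaker assumptions. One supermartingale inequality localizes the estimator on every grid. The local cumulative sum is then written exactly as an i.i.d. random walk at a random time plus terms given by two binomial counts, so that Donsker's theorem and Chebyshev's inequality identify its limit. No entropy bound, peeling argument or truncation of convex minorants is needed. The Gaussian and Chernoff limits of the boundary law, and the validity of the adaptive confidence interval, follow by subsequence arguments.

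## 1. Introduction

In the current status model, each subject is inspected once, and we learn only whether an event has already occurred. The nonparametric maximum likelihood estimator (NPMLE) of the event time distribution $F$ is an isotonic regression. When the inspection times have a density, it converges at rate $n^{1/3}$ to a multiple of Chernoff's distribution [Groeneboom and Wellner (1992)]. When they have a fixed discrete distribution, it is asymptotically normal [Yu et al. (1998)].

Tang, Banerjee and Kosorok (2012), henceforth TBK, connected these settings by placing the inspection times on a grid of spacing $cn^{-\gamma}$. Their central result, Theorem 3.7, gives the limit at the boundary $\gamma=1/3$. Their Theorems 3.1 and 3.5 treat $\gamma<1/3$ and $\gamma>1/3$. Their Theorems 4.1 and 4.2 show that the boundary law tends to the other two as $c\to\infty$ and $c\to0$, which leads to confidence intervals that do not require $\gamma$. A related boundary law for grouped data had been found by Zhang, Kim and Woodroofe (2001).

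There are several established routes to such theorems. TBK follow Prakasa Rao (1969) in comparing convex minorants with their truncations. Groeneboom (1985) introduced the switch relation, which turns slopes into minimizers; van der Vaart and Wellner (1996, Section 3.2) and Westling and Carone (2020) combine it with empirical process theory. Han and Kato (2022) work with the max–min formula. Mallick, Sarkar and Kuchibhotla (2023) and Kieffer and Rohde (2025) treat triangular arrays, but with continuously distributed covariates. On each route, the main tasks are to show that distant observations are irrelevant and to find the limit of a local process.

We keep the switch relation and shorten both tasks. For the first, monotonicity of $F$ makes an exponential of the cumulative sum a supermartingale *all the way to the end of the grid*, so one maximal inequality suffices. For the second, we compare each response with the subject's status at one common time. That status is *independent of the inspection time*, so it generates an ordinary random walk. The discrepancy counts sample points in a triangle, whose area produces the parabola.

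Section 2 sets up the model. Section 3 proves the three limit laws and compares the proof with earlier ones. Section 4 gives the consequences for inference, which are proved in the Appendix, and Section 5 concludes.

## 2. Formulation of the problem

Let $T_1,\dots,T_n$ be i.i.d. with distribution function $F$. Independently of these, let $X_1,\dots,X_n$ be i.i.d. on the grid
$$t_i=a+i\delta,\qquad 1\le i\le K=\lfloor (b-a)/\delta\rfloor ,$$
with $p_i=P(X_1=t_i)$. For a fixed distribution function $G$, we assume $p_i=G(t_i)-G(t_{i-1})$ when $1<i<K$. We observe $X_j$ and $Y_j=1\{T_j\le X_j\}$.

The spacing $\delta=\delta_n$ may be any positive sequence tending to zero. Put
$$c_n=n^{1/3}\delta_n .$$
The cases $\gamma<1/3$, $\gamma=1/3$ and $\gamma>1/3$ of TBK give $c_n\to\infty$, $c_n\equiv c$ and $c_n\to0$, respectively. Fix $x_0\in(a,b)$ and define $l=l_n$ by $t_l\le x_0<t_{l+1}$.

Let $N_i$ be the number of subjects inspected at $t_i$, and $Z_i$ the sum of their responses. An NPMLE is a nondecreasing vector $(\hat F_1,\dots,\hat F_K)\in[0,1]^K$ maximizing $\prod_i F_i^{Z_i}(1-F_i)^{N_i-Z_i}$. We set $\hat F(t)=\hat F_i$ on $[t_i,t_{i+1})$. When $N_i>0$, the value $\hat F_i$ is the slope, between abscissae $N_1+\dots+N_{i-1}$ and $N_1+\dots+N_i$, of the greatest convex minorant (GCM) of the diagram
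$$\Big(\sum_{i\le k}N_i,\ \sum_{i\le k}Z_i\Big),\qquad 0\le k\le K \tag{2.1}$$
[Robertson, Wright and Dykstra (1988), Chapter 1]. The values at empty grid points may be chosen in any way that preserves monotonicity.

We use the switch relation in the following form [Groeneboom (1985); Groeneboom and Jongbloed (2014), Lemma 3.2]. Let $\phi$ be continuous on a compact interval, or continuous on $\mathbb R$ with $\phi(h)/|h|\to\infty$ as $|h|\to\infty$. A function on a discrete set is first interpolated linearly. Then
$$\text{the GCM of $\phi$ has left slope}\le x\text{ at }u\iff\text{the largest minimizer of }\phi(h)-xh\text{ is}\ge u. \tag{2.2}$$
Geometrically, one raises a line of slope $x$ until it meets the graph.

For real $\theta$, define
$$V_\theta(k)=\sum_{i\le k}(Z_i-\theta N_i),\qquad U(\theta)=\#\{i:\hat F_i\le\theta\}.$$
The GCM of (2.1) has slopes at most $\theta$ to the left of the point with index $U(\theta)$, and greater than $\theta$ to its right. Hence
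$$\hat F_i\le\theta\iff U(\theta)\ge i,\qquad\text{and}\qquad U(\theta)\text{ minimizes }V_\theta\text{ on }\{0,\dots,K\}. \tag{2.3}$$

To describe the limits, let $W$ be a standard two-sided Brownian motion and let $\alpha,\beta>0$. Put $\Lambda_c=c\mathbb Z$ for $c>0$ and $\Lambda_0=\mathbb R$. For $u\in\Lambda_c$, let $\mathbb S_c(u)$ be the left slope at $u$ of the GCM of
$$\alpha W(h)+\beta h(h+c),\qquad h\in\Lambda_c .$$
In the notation of TBK, $\mathbb S_c$ is $\mathbb X_{c,\alpha,\beta}$ for $c>0$, and $\mathbb S_0$ is $g_{\alpha,\beta}$.

The only functional limit theorem we need is Donsker's, in its triangular array form [Prokhorov (1956)]. Let $R_n$ be a linearly interpolated two-sided random walk with $R_n(0)=0$. Suppose its steps are i.i.d., centered and bounded by 1, with variance tending to $\sigma^2>0$. If $m_n\to\infty$, then $m_n^{-1/2}R_n(m_n\,\cdot)\xrightarrow{d}\sigma W$ in $C(\mathbb R)$, with the topology of locally uniform convergence.

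## 3. Asymptotic results

We use two local assumptions.

**(H1)** In a neighborhood of $x_0$, $F$ and $G$ have densities $f$ and $g$ that are bounded below by some $\kappa>0$.

**(H2)** Assumption (H1) holds, and $f$ and $g$ are continuous at $x_0$.

The hypotheses of TBK's Theorem 3.1 imply (H1). Those of their Theorems 3.5 and 3.7, which include a Lipschitz condition on $g$, imply (H2). Note that (H1) forces $0<F(x_0)<1$. Under (H2), set
$$g_0=g(x_0),\qquad \alpha^2=F(x_0)\big(1-F(x_0)\big)/g_0,\qquad \beta=f(x_0)/2 .$$

All localization will come from the following inequality, which needs neither assumption.

**Proposition 3.1.** *Let $1\le i\le j\le K$, $p=p_i+\dots+p_j$ and $0<\varepsilon\le1$. Each of the events*
$$\{\hat F_j\le F(t_i)-\varepsilon\},\qquad\{\hat F_i>F(t_j)+\varepsilon\}$$
*has probability at most $\exp(-np\varepsilon^2/2)$.*

*Proof.* Put $\theta=F(t_i)-\varepsilon$ and
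$$M_k=\exp\{-4\varepsilon[V_\theta(k)-V_\theta(i-1)]\},\qquad k\ge i-1 .$$
On the first event, (2.3) gives $U(\theta)\ge j$ and $M_{U(\theta)}\ge1$.

Given $X=(X_1,\dots,X_n)$, the $Z_k$ are independent $\mathrm{Bin}(N_k,F(t_k))$ variables. Hoeffding's (1963) lemma states that $Ee^{\lambda(Z-EZ)}\le e^{\lambda^2N/8}$ for a binomial $Z$ with $N$ trials. For $k\ge i$ we have $F(t_k)-\theta\ge\varepsilon$, so
$$E\big[e^{-4\varepsilon(Z_k-\theta N_k)}\mid X\big]\le e^{2\varepsilon^2N_k-4\varepsilon^2N_k}=e^{-2\varepsilon^2N_k}.$$
Thus $M$ is conditionally a nonnegative supermartingale, and Ville's (1939) maximal inequality gives
$$P\Big(\max_{k\ge j}M_k\ge1\,\Big|\,X\Big)\le E[M_j\mid X]\le e^{-2\varepsilon^2(N_i+\dots+N_j)}.$$
Since $N_i+\dots+N_j$ is $\mathrm{Bin}(n,p)$, the right side has expectation $[1-p(1-e^{-2\varepsilon^2})]^n\le e^{-np\varepsilon^2/2}$.

On the second event, $U(\theta)\le i-1$ for $\theta=F(t_j)+\varepsilon$. Apply the same argument to $\exp\{4\varepsilon[V_\theta(j)-V_\theta(k)]\}$, with $k$ decreasing from $j$ to $0$. $\square$

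### 3.1. The case $c_n\to\infty$

**Theorem 3.2.** *If (H1) holds and $c_n\to\infty$, then*
$$\Big(\sqrt{N_i}\,\big(\hat F(t_i)-F(t_i)\big)\Big)_{i=l,\,l+1}\xrightarrow{d}\sqrt{F(x_0)\big(1-F(x_0)\big)}\;N(0,I_2).$$
*Under (H2), the same holds with $\sqrt{n\delta}$ in place of $\sqrt{N_i}$ and with limit $\alpha N(0,I_2)$.*

*Proof.* Consider the four indices $i=l-1,\dots,l+2$. For large $n$ we have $p_i\ge\kappa\delta$, so $N_i\to\infty$ in probability. Proposition 3.1, with $j=i$ and $\varepsilon=\kappa\delta/3$, gives
$$P\big(|\hat F_i-F(t_i)|>\kappa\delta/3\big)\le2\exp(-\kappa^3c_n^3/18)\to0 .$$
Consecutive values $F(t_i)$ differ by at least $\kappa\delta$. Hence $\hat F_{l-1}<\hat F_l<\hat F_{l+1}<\hat F_{l+2}$ with probability tending to one. A GCM touches its diagram wherever its slope changes, so with probability tending to one, $\hat F_i=Z_i/N_i$ for $i=l,l+1$.

Given $X$, these are independent binomial proportions, and the central limit theorem gives the first assertion. Under (H2), $N_i/(n\delta)\to g_0$ in probability, which gives the second. $\square$

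### 3.2. The case $c_n\to c\in[0,\infty)$

Define the localized estimator
$$\mathbb X_n(u)=n^{1/3}\big(\hat F(t_l+un^{-1/3})-F(t_l)\big).$$

**Theorem 3.3 (Boundary and Chernoff limits).** *Assume (H2) and $c_n\to c\in[0,\infty)$. For $m=1,\dots,d$, let $u_{n,m}\in c_n\mathbb Z$ converge to $u_m\in\Lambda_c$. Then*
$$\big(\mathbb X_n(u_{n,1}),\dots,\mathbb X_n(u_{n,d})\big)\xrightarrow{d}\big(\mathbb S_c(u_1),\dots,\mathbb S_c(u_d)\big).$$

**Remark 3.4.** The case $c_n\equiv c>0$ is Theorem 3.7 of TBK. The case $c=0$ contains their Theorem 3.5, because $\mathbb X_n(u)=\mathbb X_n(c_n\lfloor u/c_n\rfloor)$.

*Proof of Theorem 3.3.* For $x\in\mathbb R$, write $\theta=F(t_l)+xn^{-1/3}$. For $h=c_nr$, where $r$ is an integer with $0\le l+r\le K$, put
$$\Psi_{n,x}(h)=\frac{V_\theta(l+r)-V_\theta(l)}{g_0n^{1/3}},\qquad \tau_n(x)=c_n\big(U(\theta)-l\big).$$
By (2.3), $\tau_n(x)$ minimizes $\Psi_{n,x}$. Let $\tau(x)$ be the largest minimizer over $\Lambda_c$ of
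$$\Psi_x(h)=\alpha W(h)+\beta h(h+c)-xh .$$
It exists because $W(h)=o(|h|)$ almost surely. We prove three claims and then pass to the limit.

**Claim 1.** *For each $x$, the sequence $\tau_n(x)$ is tight.*

Take $L\ge(|x|+1)/\kappa$ and $k=\lceil L/c_n\rceil$, so that $Ln^{-1/3}\le k\delta\to0$. For large $n$,
$$F(t_{l-k})+n^{-1/3}\le\theta\le F(t_{l+k})-n^{-1/3}.$$
Moreover, each of the index blocks $[l-2k,l-k]$ and $[l+k,l+2k]$ has mass at least $\kappa Ln^{-1/3}$. Apply Proposition 3.1 to these blocks with $\varepsilon=n^{-1/3}$. With probability at least $1-2e^{-\kappa L/2}$, we get $\hat F_{l-2k}\le\theta<\hat F_{l+2k}$, and hence $|\tau_n(x)|\le2kc_n\le2(L+c_n)$. This proves the claim.

**Claim 2.** *There are processes $B_n\xrightarrow{d}\alpha W$ in $C(\mathbb R)$ such that, for all $x$ and $L$,*
$$\max_{h\in c_n\mathbb Z,\ |h|\le L}\big|\Psi_{n,x}(h)-B_n(h)-\beta h(h+c)+xh\big|\xrightarrow{P}0 .$$

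Start from the identity
$$Y_j=1\{T_j\le t_l\}+1\{t_l<T_j\le X_j\}-1\{X_j<T_j\le t_l\}. \tag{3.1}$$
Arrange the subjects in increasing order of $X_j$, breaking ties by $j$. Label them with consecutive integers so that exactly those with $X_j>t_l$ have positive labels. The labeling depends only on $X$, so in this order the variables $1\{T_j\le t_l\}-F(t_l)$ are still i.i.d. Extend them by independent copies to a sequence $(\xi_k)_{k\in\mathbb Z}$. Let $R$ be the interpolated walk with $R(0)=0$ and $R(k)-R(k-1)=\xi_k$. By Donsker's theorem,
$$B_n(h):=\frac{R(g_0n^{2/3}h)}{g_0n^{1/3}}\quad\text{satisfies}\quad B_n\xrightarrow{d}\alpha W .$$

For $h=c_nr$ and $t=t_{l+r}$, define
$$\nu(h)=\#\{j:X_j\le t\}-\#\{j:X_j\le t_l\},$$
$$A(h)=\#\{j:\ t_l<T_j\le X_j\le t\ \text{ or }\ t<X_j<T_j\le t_l\}.$$
Summing (3.1) over the subjects inspected between $t_l$ and $t$ gives, for either sign of $h$,
$$V_\theta(l+r)-V_\theta(l)=R(\nu(h))+A(h)-xn^{-1/3}\nu(h). \tag{3.2}$$

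Both $|\nu(h)|$ and $A(h)$ are binomial. To compute their means, let $i$ range over $1,\dots,r$ if $r\ge0$, and over $r+1,\dots,0$ if $r<0$. In both cases $\sum|i|=r(r+1)/2$. Uniformly for $|h|\le L$, (H2) gives $p_{l+i}=g_0\delta(1+o(1))$ and $|F(t_{l+i})-F(t_l)|=2\beta|i|\delta(1+o(1))$. Therefore
$$E|\nu(h)|=n\sum p_{l+i}=g_0n^{2/3}\big(|h|+o(1)\big),$$
$$EA(h)=n\sum p_{l+i}\,|F(t_{l+i})-F(t_l)|=g_0n^{1/3}\big(\beta h(h+c)+o(1)\big).$$
The variance of a binomial variable is at most its mean. So, along any bounded sequence of points $h\in c_n\mathbb Z$, Chebyshev's inequality yields
$$\frac{\nu(h)}{g_0n^{2/3}}=h+o_P(1),\qquad\frac{A(h)}{g_0n^{1/3}}=\beta h(h+c)+o_P(1). \tag{3.3}$$

These errors are uniform over $|h|\le L$. If $c>0$, the number of such points is bounded. If $c=0$, then $\nu$ and $A$ are monotone on each side of $0$ and the limits are continuous, so it suffices to control finitely many closely spaced points.

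Finally, divide (3.2) by $g_0n^{1/3}$. Its first term becomes $B_n\big(\nu(h)/(g_0n^{2/3})\big)$. This is $B_n(h)+o_P(1)$ uniformly, by (3.3) and the tightness of $B_n$ in $C(\mathbb R)$. The other two terms are given by (3.3), and the claim follows.

**Claim 3.** *For each $x$, the minimizer of $\Psi_x$ over $\Lambda_c$ is almost surely unique. If $c=0$, its law has no atoms.*

This is well known; we include the argument. If $c>0$, the countably many differences $\Psi_x(h)-\Psi_x(h')$, $h\ne h'$, are nondegenerate normal variables, so almost surely none vanishes.

If $c=0$, fix $v$ and put $D_\pm=\min_{s\ge0}[\Psi_x(v\pm s)-\Psi_x(v)]$. These two variables are independent. Each equals the corresponding minimum over $0\le s\le k$ for some integer $k\ge1$. For fixed $k$, that minimum has no atoms: by the Cameron–Martin theorem, its law is absolutely continuous with respect to that of $\alpha\min_{[0,k]}W\overset{d}{=}-\alpha|W(k)|$. Hence $D_+\ne D_-$ almost surely, so $v$ is neither a minimizer nor between two minimizers. Letting $v$ range over the rationals gives uniqueness.

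*Passage to the limit.* Fix $x_1,\dots,x_d$. By Claims 1 and 2, the sequence $(B_n,\tau_n(x_1),\dots,\tau_n(x_d))$ is tight. Let $(\alpha W,\tau_1^*,\dots,\tau_d^*)$ be its weak limit along a subsequence. Since $\tau_n(x_m)\in c_n\mathbb Z$, we have $\tau_m^*\in\Lambda_c$.

For $h\in\Lambda_c$, choose $h_n\in c_n\mathbb Z$ with $h_n\to h$. Along the subsequence, Claims 1 and 2 and the continuous mapping theorem give
$$0\le\Psi_{n,x_m}(h_n)-\Psi_{n,x_m}(\tau_n(x_m))\xrightarrow{d}\Psi_{x_m}(h)-\Psi_{x_m}(\tau_m^*).$$
Using a countable dense set of $h$, we see that $\tau_m^*$ almost surely minimizes $\Psi_{x_m}$. By Claim 3, $\tau_m^*=\tau(x_m)$. Thus $(\tau_n(x_m))_m\xrightarrow{d}(\tau(x_m))_m$ along the whole sequence.

Now $P(\tau(x_m)=u_m-c/2)=0$. For $c>0$ this holds because $u_m-c/2\notin\Lambda_c$, and for $c=0$ it is Claim 3. By (2.3) and (2.2),
$$\begin{aligned}
P\big(\mathbb X_n(u_{n,m})\le x_m\ \forall m\big)&=P\big(\tau_n(x_m)\ge u_{n,m}-c_n/2\ \ \forall m\big)\\
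&\to P\big(\tau(x_m)\ge u_m-c/2\ \ \forall m\big)=P\big(\mathbb S_c(u_m)\le x_m\ \forall m\big).
\end{aligned}$$
The half-step shifts do not change the events, since the quantities compared lie in $c_n\mathbb Z$ and $\Lambda_c$, respectively. $\square$

**Remark 3.5.** Let $\mathcal Z$ be the minimizer of $W(h)+h^2$, whose law is Chernoff's distribution. For $c=0$, completing the square and Brownian scaling give $\tau(x)\overset{d}{=}x/(2\beta)+(\alpha/\beta)^{2/3}\mathcal Z$. Since $P(\mathbb S_0(0)\le x)=P(\tau(x)\ge0)$ and $\mathcal Z$ is symmetric, $\mathbb S_0(0)\overset{d}{=}2(\alpha^2\beta)^{1/3}\mathcal Z$.

### 3.3. A brief comparison with earlier proofs

TBK's proof of the boundary theorem is the only earlier one that we know. It localizes the empirical minorant by the methods of Kim and Pollard (1990) and localizes the limiting minorant separately. It then proves convergence of truncated minorants and removes the truncation by a lemma of Prakasa Rao (1969). The details are in a supplement. The Gaussian case has its own proof, based on ordering all $K$ cell averages, and the proof of the Chernoff case is omitted. Here no minorant is truncated, the boundary and Chernoff cases have the same proof, and the Gaussian case applies the same inequality to four cells.

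The closest argument to ours is the switch relation proof for continuous inspection times in van der Vaart and Wellner (1996, Section 3.2). Our passage to the limit is the usual argmin argument found there and in Kim and Pollard (1990). The savings are in its two inputs:

- Tightness is usually obtained from consistency, a bound on a modulus of continuity, and peeling over shells. Proposition 3.1 replaces all three steps.
- Local convergence is usually obtained from a central limit theorem for classes of functions changing with $n$, under an entropy condition. Identity (3.2) reduces it to an i.i.d. random walk and two binomial means.

Both ingredients have precedents. Bounding an isotonic estimator by one-sided partial sums and a maximal inequality is an established technique; see Zhang (2002) and Mösching and Dümbgen (2020). Proposition 3.1 is a form of it that accommodates ties and empty cells at no extra cost. Invariance principles for responses ordered by a covariate appear in Brunk (1970), Bhattacharya (1974) and Wright (1981). Identity (3.1) is the standard monotone coupling of Bernoulli variables, which the current status model happens to supply.

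## 4. Adaptive inference at a grid point

Write $\mathcal S_c=\mathbb S_c(0)$. For $0\le c<\infty$, let $\mu_c$ be the law of $\sqrt{1+c}\,\mathcal S_c$, and let $\mu_\infty=N(0,\alpha^2)$. The next result contains Theorems 4.1 and 4.2 of TBK. Because Section 3 allows arbitrary sequences $c_n$, its proof needs no further study of Brownian paths.

**Theorem 4.1.** *The map $c\mapsto\mu_c$ is weakly continuous on $[0,\infty]$. In particular,*
$$\sqrt c\,\mathcal S_c\xrightarrow{d}N(0,\alpha^2)\quad(c\to\infty),\qquad\mathcal S_c\xrightarrow{d}2(\alpha^2\beta)^{1/3}\mathcal Z\quad(c\to0).$$

TBK propose calibrating every grid by the boundary law, using a number $\hat c$ that solves $\lfloor(b-a)/(\hat cn^{-1/3})\rfloor=K$. Any such choice satisfies $\hat c/c_n\to1$, since $K\to\infty$.

**Theorem 4.2.** *Assume (H2). For any spacings $\delta_n\to0$ and any nonrandom $\hat c=\hat c_n>0$ with $\hat c/c_n\to1$,*
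$$\sup_x\Big|P\big(n^{1/3}(\hat F(t_l)-F(t_l))\le x\big)-P(\mathcal S_{\hat c}\le x)\Big|\to0 .$$
*Consequently, if $q_n$ is the quantile function of $\mathcal S_{\hat c}$ and $0<\eta<1$, the interval*
$$\big[\hat F(t_l)-n^{-1/3}q_n(1-\eta/2),\ \ \hat F(t_l)-n^{-1/3}q_n(\eta/2)\big]$$
*contains $F(t_l)$ with probability tending to $1-\eta$.*

**Remark 4.3.** The spacing need not be a power of $n$, and $c_n$ need not converge. As in TBK's justification of the interval, the quantiles are taken at the true $\alpha$ and $\beta$. Their Section 5 discusses the estimation of these constants.

## 5. Concluding discussion

Each part of the limit corresponds to one term of (3.2). The statuses at the common time $t_l$ produce the Brownian motion. The subjects whose event falls between $t_l$ and their inspection produce the drift. On a grid they occupy a staircase triangle, and the triangular number $r(r+1)/2$ explains why the drift is $\beta h(h+c)$ rather than $\beta h^2$. Away from $x_0$, the only property of $F$ used is monotonicity, and nothing is required of the inspection times.

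## Appendix: Proofs for Section 4

Let $\mu_{n,s}$ be the law of $\sqrt{1+s}\,\mathbb X_n(0)$ when the spacing is $sn^{-1/3}$. Since $\sqrt{n\delta}=n^{1/3}\sqrt{c_n}$, Theorems 3.2 and 3.3 show that, under (H2),
$$\mu_{n,c_n}\Rightarrow\mu_c\qquad\text{whenever }c_n\to c\in[0,\infty]\text{ and }c_nn^{-1/3}\to0. \tag{A.1}$$
Their proofs apply unchanged along any subsequence of sample sizes.

*Proof of Theorem 4.1.* Every pair $\alpha,\beta>0$ arises from a model satisfying (H2): take $F(x_0)=1/2$, $f(x_0)=2\beta$ and $g(x_0)=1/(4\alpha^2)$.

We use the classical diagonal argument showing that a continuously convergent sequence has a continuous limit. Let $s_k\in(0,\infty)$ tend to $c\in[0,\infty]$. By (A.1) for constant sequences, we can choose $n_1<n_2<\cdots$ such that $s_kn_k^{-1/3}<1/k$ and the Lévy distance between $\mu_{n_k,s_k}$ and $\mu_{s_k}$ is less than $1/k$. By (A.1) again, $\mu_{n_k,s_k}\Rightarrow\mu_c$. Hence $\mu_{s_k}\Rightarrow\mu_c$. Remark 3.5 identifies $\mu_0$. $\square$

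*Proof of Theorem 4.2.* No $\mu_c$ has an atom. This is clear for $c=\infty$, and for $c=0$ it follows from Claim 3 and Remark 3.5. If $0<c<\infty$ and $\mathcal S_c=x$, the minorant has an edge of slope $x$. Both ends of that edge minimize $\Psi_x$, which has probability zero by Claim 3.

Every subsequence has a further subsequence along which $c_n$ tends to some $c\in[0,\infty]$. Along it, both $\sqrt{1+c_n}\,\mathbb X_n(0)$ and $\sqrt{1+c_n}\,\mathcal S_{\hat c}$ converge in law to $\mu_c$, by (A.1) and Theorem 4.1. The limiting distribution function is continuous, so both distribution functions converge uniformly. A common change of scale does not affect the supremum in the theorem, and the first assertion follows.

Since $\mathcal S_{\hat c}$ has no atoms, the coverage probability differs from $1-\eta$ by at most twice that supremum. $\square$
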